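\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{eucal}
\usepackage{theorem}
\usepackage{paralist}

\title{Short Proofs for the $H$-Covariant Strong Picard Groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\textdef}[1]{\textbf{#1}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\ring}[1]{\mathsf{#1}}
\newcommand{\id}{\operatorname{\mathsf{id}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\acts}{\mathbin{\triangleright}}
\newcommand{\actsp}{\mathbin{\triangleright'}}
\newcommand{\actsu}{\mathbin{\triangleright^{u}}}
\newcommand{\sw}[1]{{\scriptscriptstyle{(#1)}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gU}{\mathrm{U}}
\newcommand{\tensB}{\mathbin{\widetilde{\otimes}}}
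\newcommand{\StrPic}{\mathsf{Pic}^{\mathrm{str}}}
\newcommand{\StrPicH}{\mathsf{Pic}^{\mathrm{str}}_{H}}
\newcommand{\starPic}{\mathsf{Pic}^{*}}
\newcommand{\starPicH}{\mathsf{Pic}^{*}_{H}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[lemma]{Remark}

\newenvironment{proof}{\par\noindent\textsc{Proof:}}
  {\hspace*{\fill}$\blacksquare$\par\medskip}

\numberwithin{equation}{section}
\setdefaultenum{\itshape i.)}{a.)}{I.)}{A.)}

\begin{document}

\maketitle

\begin{abstract}
    Short proofs are given for the two principal theorems of Jansen
    and Waldmann on the strong Picard groupoid of $^*$-algebras with
    an action of a Hopf $^*$-algebra $H$. The fibres of the morphism
    which forgets the action are torsors under a group of cocycle
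    classes, and the crossed product with $H$ is a morphism of Picard
    groupoids. The first theorem is reduced to the unit bimodule,
    where an action is a unitary element of the convolution algebra.
    For the second, all identities between crossed products are
    inherited from the original bimodules, since both sides are
    balanced over $H$. Both theorems are obtained in their original
    generality.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Intro}

A Picard groupoid records which algebras are Morita equivalent and in
how many ways. For algebras with an involution its arrows are
bimodules with two inner products. This goes back to Rieffel
\cite{rieffel} for $C^*$-algebras and to Ara \cite{ara} for rings with
involution. Bursztyn and Waldmann \cite{bw} added positivity over
arbitrary ordered rings, so that the theory covers the algebras of
deformation quantization.

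Jansen and Waldmann \cite{jw} included symmetries, given by a Hopf
$^*$-algebra $H$, and obtained the $H$-covariant strong Picard
groupoid $\StrPicH$; see \cite{waldmann} for a review. Their two
principal theorems compare it with the ordinary strong Picard groupoid
$\StrPic$. By \cite[Thm.~4.14]{jw}, for unital algebras the non-empty
fibres of the forgetful map $\StrPicH(\cB,\cA) \longrightarrow
\StrPic(\cB,\cA)$ are torsors under an explicit group $\gU_0(H,\cB)$.
By \cite[Thm.~6.17]{jw}, the crossed product $\cA \mapsto \cA \rtimes
H$ extends to a groupoid morphism $\StrPicH \longrightarrow \StrPic$.
In both proofs the required axioms are verified one at a time in
Sweedler's notation. Our aim is to prove the same theorems without
these verifications.

For the first theorem, \cite{jw} compares two actions on an arbitrary
equivalence bimodule, and an appendix establishes the group laws for
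the resulting cocycles. But in a groupoid all fibres are translates of
the kernel, so it is enough to look at the unit bimodule. There an
action is determined by its value on $1$, and covariance says that
this value is a unitary in a certain commutant. The group laws for the
cocycles then come from the tensor product and the conjugation of
bimodules. In this way Lemma~\ref{lemma:Unit} and
Proposition~\ref{prop:Kernel} below take the place of
\cite[4.9--4.13, A.2, A.3]{jw}.

For the second theorem, we note that every expression to be computed
lets elements of $H$ slide from one variable to the next. Hence two
such expressions agree as soon as they agree on elements $x \otimes
1$, and there the identity is one of the hypotheses. This one argument
yields the bimodule axioms, all identities for the two inner products
and the compatibility with tensor products. It rests on two one-line
computations in Lemma~\ref{lemma:Balanced}, which replace those of
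\cite[6.5, 6.7, 6.10, 6.13]{jw}.

The tools have well-known precedents. Linking algebras are due to
Brown, Green and Rieffel \cite{bgr}. For group actions on
$C^*$-algebras, Morita equivalence of crossed products was proved in
\cite{combes, cmw}; we use Combes' idea of taking the crossed product
of the linking algebra. See \cite{ekqr} for functoriality in that
setting and \cite{af} for (partial) Hopf actions on the ring of a
Morita context. Lemma~\ref{lemma:Balanced} is an elementary form of
the fact that $V \mapsto V \otimes H$ is a monoidal functor into
$H$-bimodules, see \cite{schauenburg}, combined with conjugate modules
as in \cite{bm}. The correspondence between actions on the unit
bimodule and unitary cocycles is familiar for groups
\cite[Sect.~7.2]{rw}. For finite-dimensional $C^*$-Hopf algebras it
appears in the work of Kodaka and Teruya \cite[Sect.~3]{kt}, whose
evaluation at $1$ is the closest precedent for
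Lemma~\ref{lemma:Unit}. Related exact sequences are found in
\cite{kodaka} and, for cocommutative $H$ over a field, in \cite{cm}.
Our contribution is the combination of these ideas into short proofs
which need no finiteness, flatness or cocommutativity of $H$.

Section~\ref{sec:Preliminary} fixes the notation and states the
existence of the non-covariant Picard groupoids. This is the only
theorem we quote, and it is the starting point of \cite{jw} as well.
In Section~\ref{sec:Picard} we construct $\StrPicH$ and determine the
fibres of the forgetful morphism (Theorem~\ref{theorem:Fibres}).
Section~\ref{sec:Crossed} treats crossed products
(Theorem~\ref{theorem:Crossed}). No result of \cite{jw} is assumed. We
do not revisit the applications to Morita invariants in
\cite[Sect.~5]{jw}.

\section{Preliminary results}
\label{sec:Preliminary}

Throughout, $\ring{R}$ is an ordered ring, and algebras, modules and
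unadorned tensor products are taken over $\ring{C} =
\ring{R}(\mathrm{i})$ with $\mathrm{i}^2 = -1$.

\subsection{Equivalence bimodules and linking algebras}

A linear functional $\omega$ on a $^*$-algebra is \textdef{positive}
if all $\omega(a^*a)$ are $\ge 0$. An element is \textdef{positive} if
all positive functionals are $\ge 0$ on it. As in \cite{bw, jw}, the
$^*$-algebras $\cA$, $\cB$, $\cC$ need not have units, but they are
\textdef{idempotent} (spanned by products) and
\textdef{non-degenerate} ($a\cA = 0$ or $\cA a = 0$ implies $a = 0$).

Let $\cE$ be a $(\cB,\cA)$-bimodule. We denote the elements of the
complex conjugate module $\cc{\cE}$ by $x^*$ with $x \in \cE$, and
make it an $(\cA,\cB)$-bimodule by $a x^* b = (b^* x a^*)^*$. Inner
products will be written as bilinear products $\cc{\cE} \times \cE
\longrightarrow \cA$ and $\cE \times \cc{\cE} \longrightarrow \cB$,
that is, $x^*y = \langle x,y \rangle_{\cA}$ and $xy^* =
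{}_{\cB}\langle x,y \rangle$. The usual axioms for a pair of
\textdef{compatible inner products} then read
\begin{equation}
    \label{eq:Axioms}
    \begin{gathered}
        (x^*y)^* = y^*x, \qquad x^*(ya) = (x^*y)a, \qquad
        (x^*b)y = x^*(by), \\
        (xy^*)^* = yx^*, \qquad (bx)y^* = b(xy^*), \qquad
        (xa)y^* = x(ay^*), \\
        (xy^*)z = x(y^*z).
    \end{gathered}
\end{equation}
These identities, the bimodule axioms and their adjoints say exactly
that the \textdef{linking algebra}
\begin{equation}
    \label{eq:Linking}
    \cL(\cE) = \begin{pmatrix} \cB & \cE \\ \cc{\cE} & \cA \end{pmatrix}
\end{equation}
is a $^*$-algebra under matrix multiplication and $^*$-transposition.
\begin{definition}
    \label{def:Equivalence}
    A bimodule $\cE$ with compatible inner products is an equivalence
    bimodule if
    \begin{compactenum}
    \item the products $x^*y$ span $\cA$, the $xy^*$ span $\cB$, and
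        $\cB\cE = \cE = \cE\cA$;
    \item the degeneracy spaces $\{x \mid y^*x = 0 \textrm{ for all }
        y\}$ and $\{x \mid xy^* = 0 \textrm{ for all } y\}$ vanish.
    \end{compactenum}
    It is strong if moreover $(x_i^*x_j) \in M_n(\cA)$ and
    $(x_ix_j^*) \in M_n(\cB)$ are positive for all $n$ and all $x_1,
    \ldots, x_n \in \cE$.
\end{definition}
Isomorphisms are bimodule isomorphisms preserving both inner products.
The following is taken from \cite{ara} and \cite[Sect.~4--6]{bw}.
\begin{theorem}
    \label{theorem:Pic}
    Let $\cF$ and $\cE$ be equivalence bimodules for $(\cC,\cB)$ and
    $(\cB,\cA)$. The formulas
    \begin{equation}
        \label{eq:Tensor}
        (y \otimes x)^*(y' \otimes x') = x^*\big((y^*y')x'\big),
        \qquad
        (y \otimes x)(y' \otimes x')^* = \big(y(xx'^*)\big)y'^*
    \end{equation}
    define inner products on $\cF \otimes_{\cB} \cE$ with a common
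    degeneracy space. The quotient $\cF \tensB \cE$, the conjugate
    $\cc{\cE}$ and the unit bimodule $\cA$ are equivalence bimodules.
    The last is strong, and so are the first two if $\cE$ and $\cF$
    are strong. The associativity map for $\tensB$ and the
    multiplication maps
    \begin{equation}
        \label{eq:Canonical}
        \cB \tensB \cE \longrightarrow \cE, \quad
        \cE \tensB \cA \longrightarrow \cE, \quad
        \cc{\cE} \tensB \cE \longrightarrow \cA, \quad
        \cE \tensB \cc{\cE} \longrightarrow \cB
    \end{equation}
    are isomorphisms. Hence the isomorphism classes of equivalence
    bimodules form a groupoid $\starPic$, and the strong ones form a
    subgroupoid $\StrPic$.
\end{theorem}
Here $\starPic(\cB,\cA)$ denotes the classes of $(\cB,\cA)$-bimodules,
$\starPic(\cB) = \starPic(\cB,\cB)$, and groupoids are allowed to be
large.

\subsection{Hopf $^*$-algebras and equivariant products}

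Let $H$ be a Hopf $^*$-algebra, with $\Delta(g) = g_\sw{1} \otimes
g_\sw{2}$. Thus $\Delta$ and $\epsilon$ are $^*$-homomorphisms, the
antipode $S$ is invertible, and the antilinear map $g^\dagger =
S(g)^*$ satisfies
\begin{equation}
    \label{eq:Dagger}
    g^{\dagger\dagger} = g, \qquad
    (gh)^\dagger = g^\dagger h^\dagger, \qquad
    \Delta(g^\dagger) = g_\sw{2}^\dagger \otimes g_\sw{1}^\dagger .
\end{equation}
The conjugate $\cc{V}$ of a left $H$-module $V$ is an $H$-module by $g
\acts v^* = (g^\dagger \acts v)^*$, and the conjugate of $\cc{V}$ is
$V$. By \eqref{eq:Dagger}, the map
\begin{equation}
    \label{eq:Flip}
    \cc{V \otimes W} \ni (v \otimes w)^*
    \mapsto w^* \otimes v^* \in \cc{W} \otimes \cc{V}
\end{equation}
is $H$-linear for the diagonal actions. A bilinear product $V \times W
\longrightarrow X$ of $H$-modules is \textdef{equivariant} if $g \acts
(vw) = (g_\sw{1} \acts v)(g_\sw{2} \acts w)$. Since $g_\sw{2}
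S^{-1}(g_\sw{1}) = \epsilon(g)1$, this implies
\begin{equation}
    \label{eq:Move}
    v (g \acts w)
    = g_\sw{2} \acts \big( (S^{-1}(g_\sw{1}) \acts v)\, w \big).
\end{equation}
A \textdef{$^*$-action} on a $^*$-algebra is an $H$-module structure
with equivariant multiplication and $g \acts a^* = (g^\dagger \acts
a)^*$, and with $g \acts 1 = \epsilon(g)1$ if there is a unit. We fix
$^*$-actions on $\cA$, $\cB$ and $\cC$.

\section{The $H$-covariant Picard groupoid}
\label{sec:Picard}

\subsection{Covariant equivalence bimodules}

The next definition is \cite[Def.~3.2]{jw} in our notation.
\begin{definition}
    An equivalence bimodule $\cE$ with an $H$-module structure is
    $H$-covariant if both inner products are equivariant, that is,
    \begin{equation}
        \label{eq:Covariant}
        g \acts (x^*y)
        = (g_\sw{1}^\dagger \acts x)^* (g_\sw{2} \acts y),
        \qquad
        g \acts (xy^*)
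        = (g_\sw{1} \acts x) (g_\sw{2}^\dagger \acts y)^* .
    \end{equation}
    Isomorphisms of such bimodules are required to be $H$-linear.
\end{definition}
The definition is symmetric in $\cE$ and $\cc{\cE}$, and the unit
bimodules are $H$-covariant.
\begin{lemma}
    \label{lemma:Linking}
    If $\cE$ is $H$-covariant, then the entrywise action on $\cL(\cE)$
    is a $^*$-action.
\end{lemma}
\begin{proof}
    Only the equivariance of the four module multiplications is not
    part of the hypothesis. Using \eqref{eq:Move} twice, we get
    \[
    \begin{split}
        y^*\big(g \acts (xa)\big)
        &= g_\sw{2} \acts
        \big((S^{-1}(g_\sw{1}) \acts y^*)\, x a\big) \\
        &= \Big(g_\sw{2} \acts
        \big((S^{-1}(g_\sw{1}) \acts y^*)\, x\big)\Big)
        (g_\sw{3} \acts a)
        = y^* (g_\sw{1} \acts x)(g_\sw{2} \acts a).
    \end{split}
    \]
    By non-degeneracy the product $xa$ is equivariant. The same result
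    for $\cc{\cE}$ covers $x^*b$. The products $ax^*$ and $bx$ are the
    conjugates of these two, so they are equivariant by
    \eqref{eq:Flip}.
\end{proof}
\begin{proposition}
    \label{prop:PicH}
    The isomorphism classes of $H$-covariant equivalence bimodules
    form a groupoid $\starPicH$ under $\tensB$ with the diagonal
    action, and the strong ones form a subgroupoid $\StrPicH$.
    Forgetting the action gives groupoid morphisms $\starPicH
    \longrightarrow \starPic$ and $\StrPicH \longrightarrow \StrPic$.
\end{proposition}
\begin{proof}
    By Lemma~\ref{lemma:Linking} the diagonal action preserves the
    span of the elements $yb \otimes x - y \otimes bx$, so it is
    defined on $\cF \otimes_{\cB} \cE$. The inner products
    \eqref{eq:Tensor} are equivariant, being composed of
    \eqref{eq:Flip} and equivariant products. By \eqref{eq:Move} their
    degeneracy space is $H$-invariant. Thus $\cF \tensB \cE$ is
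    $H$-covariant. Tensor products of $H$-linear maps and the
    associativity map are $H$-linear, and so are the maps
    \eqref{eq:Canonical} by Lemma~\ref{lemma:Linking}. The claim now
    follows from Theorem~\ref{theorem:Pic}.
\end{proof}

\subsection{Actions on the unit bimodule}

For the rest of this section $\cB$ is unital. By \eqref{eq:Dagger},
$\Hom_{\ring{C}}(H,\cB)$ is a $^*$-algebra with product, involution
and unit
\begin{equation}
    (uv)(g) = u(g_\sw{1}) v(g_\sw{2}), \qquad
    u^*(g) = u(g^\dagger)^*, \qquad
    e(g) = \epsilon(g) 1 .
\end{equation}
The axioms of a $^*$-action show that $\jmath(b)(g) = g \acts b$
defines a unital $^*$-homomorphism $\jmath: \cB \longrightarrow
\Hom_{\ring{C}}(H,\cB)$. In these terms, the set $\gU(H,\cB)$ of
\cite[Def.~A.1]{jw} consists of those $u \in \Hom_{\ring{C}}(H,\cB)$
which satisfy, for all $g, h \in H$ and $b \in \cB$,
\begin{gather}
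    \label{eq:Cocycle}
    u(1) = 1, \qquad u(gh) = u(g_\sw{1}) (g_\sw{2} \acts u(h)), \\
    \label{eq:Unitary}
    u \jmath(b) = \jmath(b) u, \qquad uu^* = e .
\end{gather}
Such a $u$ is unitary, because it also has a left inverse, given by
the formula of \cite[Prop.~A.2]{jw}:
\[
\big(g_\sw{2} \acts u(S^{-1}(g_\sw{1}))\big)\, u(g_\sw{3})
= u(g_\sw{2}) \big(g_\sw{3} \acts u(S^{-1}(g_\sw{1}))\big)
= u\big(g_\sw{2} S^{-1}(g_\sw{1})\big)
= e(g).
\]
\begin{lemma}
    \label{lemma:Unit}
    The formula $u(g) = g \actsp 1$ gives a bijection from the actions
    $\actsp$ which make the unit bimodule $\cB$ $H$-covariant onto
    $\gU(H,\cB)$.
\end{lemma}
\begin{proof}
    Let $\actsp: H \times \cB \longrightarrow \cB$ be any bilinear
    map, and put $\jmath'(b)(g) = g \actsp b$ and $u = \jmath'(1)$.
    The conditions \eqref{eq:Covariant} become
    \[
    \jmath(b^*c) = \jmath'(b)^* \jmath'(c), \qquad
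    \jmath(bc^*) = \jmath'(b) \jmath'(c)^* .
    \]
    Setting one or both of $b, c$ equal to $1$ shows that $u$ is
    unitary and $\jmath'(b) = u\jmath(b) = \jmath(b)u$. Conversely,
    for every unitary $u$ commuting with $\jmath(\cB)$ the map
    $\jmath'(b) = u\jmath(b)$ satisfies both conditions. For this map
    we have $1 \actsp b = u(1)b$ and
    \[
    \begin{split}
        (gh) \actsp b
        &= u(g_\sw{1}h_\sw{1})\, (g_\sw{2}h_\sw{2} \acts b), \\
        g \actsp (h \actsp b)
        &= u(g_\sw{1}) (g_\sw{2} \acts u(h_\sw{1}))\,
        (g_\sw{3}h_\sw{2} \acts b).
    \end{split}
    \]
    Hence \eqref{eq:Cocycle} implies that $\actsp$ is an action, and
    $b = 1$ gives the converse.
\end{proof}

Write $\cB^u$ for the unit bimodule with the action belonging to $u$.
For an $H$-covariant equivalence bimodule $\cE$, the isomorphism $1
\otimes x \mapsto x$ of \eqref{eq:Canonical} gives
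\begin{equation}
    \label{eq:Twist}
    \cB^u \tensB (\cE, \acts) \cong (\cE, \actsu),
    \qquad \textrm{where} \qquad
    g \actsu x = u(g_\sw{1}) (g_\sw{2} \acts x).
\end{equation}

\subsection{The groupoid morphism $\StrPicH \longrightarrow \StrPic$}

For an invertible central element $c \in \cB$ put $\hat{c}(g) = c\,(g
\acts c^{-1})$.
\begin{proposition}
    \label{prop:Kernel}
    The set $\gU(H,\cB)$ is a group under convolution, and $u \mapsto
    [\cB^u]$ is a homomorphism onto the kernel of $\StrPicH(\cB)
    \longrightarrow \StrPic(\cB)$. Its own kernel consists of the
    $\hat{c}$ with $c$ central and unitary. The same holds for
    $\starPicH(\cB) \longrightarrow \starPic(\cB)$.
\end{proposition}
\begin{proof}
    We apply Lemma~\ref{lemma:Unit} repeatedly. The given action on
    $\cB$ belongs to $e$. For $\cE = \cB^v$, \eqref{eq:Twist} gives $g
    \actsu 1 = (uv)(g)$. Thus $uv \in \gU(H,\cB)$ and $\cB^u \tensB
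    \cB^v \cong \cB^{uv}$. The involution identifies the conjugate of
    $\cB^u$ with the unit bimodule, on which $g$ then maps $1$ to
    $u(g^\dagger)^*$. Thus $u^{-1} = u^* \in \gU(H,\cB)$, and we have
    a group and a homomorphism.

    A class becomes trivial in $\StrPic(\cB)$ precisely if it is
    represented by some action on the unit bimodule, that is, by some
    $\cB^u$. Finally, $\cB^u \cong \cB^e$ precisely if the action of
    $\cB^u$ is the transport of $\acts$ along an automorphism of the
    unit bimodule. Bimodule automorphisms of $\cB$ are multiplications
    by invertible central elements $c$, and they preserve the inner
    products if and only if $c$ is unitary. In the transported action,
    $g$ maps $1$ to $c\,(g \acts c^{-1}) = \hat{c}(g)$.
\end{proof}

In particular the $\hat{c}$ with $c$ central and unitary form a normal
subgroup of $\gU(H,\cB)$. The quotient is the group $\gU_0(H,\cB)$ of
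\cite{jw}, and we arrive at \cite[Thm.~4.14]{jw}.
\begin{theorem}
    \label{theorem:Fibres}
    Let $\cA$ and $\cB$ be unital $^*$-algebras with $^*$-actions of
    $H$. Then either $\StrPicH(\cB,\cA)$ is empty, or
    \begin{equation}
        \StrPicH(\cB,\cA) \longrightarrow \StrPic(\cB,\cA)
    \end{equation}
    is a principal $\gU_0(H,\cB)$-bundle over its image: the formula
    $[u] \cdot [\cE, \acts] = [\cE, \actsu]$ defines a free left
    action whose orbits are the non-empty fibres. The same holds for
    $\starPicH$ and $\starPic$.
\end{theorem}
\begin{proof}
    Proposition~\ref{prop:Kernel} identifies $\gU_0(H,\cB)$ with the
    kernel $K$ of $\StrPicH(\cB) \longrightarrow \StrPic(\cB)$. By
    \eqref{eq:Twist}, the stated formula is left multiplication by $K$
    in the groupoid. For $p, q \in \StrPicH(\cB,\cA)$ the only arrow
    $k$ with $kp = q$ is $qp^{-1}$, and it lies in $K$ if and only if
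    $p$ and $q$ have the same image. The proof for $\starPicH$ is
    identical.
\end{proof}
\begin{remark}
    The ring-theoretic variant mentioned after \cite[Thm.~4.14]{jw}
    follows in the same way. There one takes invertible bimodules over
    unital algebras, and covariance means that the two module
    multiplications are equivariant. With the usual action $(g \acts
    \phi)(x) = g_\sw{1} \acts \phi(S(g_\sw{2}) \acts x)$, the dual
    $\Hom_{\cA}(\cE,\cA)$ is covariant and evaluation is equivariant.
    So all arrows have left inverses, and we again have a groupoid.
    Covariance of the unit bimodule now reads $\jmath'(bc) =
    \jmath'(b)\jmath(c) = \jmath(b)\jmath'(c)$, which is equivalent to
    $\jmath'(b) = u\jmath(b) = \jmath(b)u$. Hence the actions
    correspond to the set $\mathrm{GL}(H,\cB)$ obtained by dropping
    $uu^* = e$ from \eqref{eq:Unitary}. As above, this is a monoid
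    mapping onto the kernel of the forgetful morphism, and the
    preimage of the unit consists of all $\hat{c}$. These are
    invertible, as $\hat{c}\hat{d} = \widehat{cd}$. Thus
    $\mathrm{GL}(H,\cB)$ is a group, and the proof of
    Theorem~\ref{theorem:Fibres} applies to its quotient by the
    $\hat{c}$.
\end{remark}

\section{Crossed products}
\label{sec:Crossed}

We now return to algebras which need not have units.

\subsection{Balanced maps}

For a left $H$-module $V$, let $V[H]$ be $V \otimes H$ with the
$H$-bimodule structure $g(v \otimes h)k = (g_\sw{1} \acts v) \otimes
g_\sw{2}hk$. We write $v$ for $v \otimes 1$. Then $V[H]$ is spanned by
the elements $vg$, and
\begin{equation}
    \label{eq:Commute}
    gv = (g_\sw{1} \acts v)\, g_\sw{2}.
\end{equation}
A multilinear map $\Phi: V_1[H] \times \cdots \times V_n[H]
\longrightarrow W[H]$ is called \textdef{balanced} if
\begin{equation}
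    \label{eq:Balanced}
    \begin{split}
        \Phi(\ldots, \xi_i g, \xi_{i+1}, \ldots)
        &= \Phi(\ldots, \xi_i, g\xi_{i+1}, \ldots), \\
        \Phi(g\xi_1, \ldots, \xi_n h)
        &= g\, \Phi(\xi_1, \ldots, \xi_n)\, h
    \end{split}
\end{equation}
for all $g, h \in H$ and $i < n$. Substituting balanced maps into a
balanced map gives a balanced map.
\begin{lemma}
    \label{lemma:Balanced}
    Let $V$, $W$, $X$ and $V_1, \ldots, V_n$ be left $H$-modules.
    \begin{compactenum}
    \item A balanced map is determined by its values on $V_1 \times
        \cdots \times V_n$.
    \item An equivariant product $V \times W \longrightarrow X$
        extends to a balanced product $V[H] \times W[H]
        \longrightarrow X[H]$.
    \item The antilinear map $V[H] \longrightarrow \cc{V}[H]$ defined
        by $(vg)^* = g^*v^*$ satisfies $(g\xi h)^* = h^*\xi^*g^*$ and
        $\xi^{**} = \xi$. In particular, for a balanced product,
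        $(\xi\eta)^*$ is a balanced function of $(\eta^*, \xi^*)$.
    \end{compactenum}
\end{lemma}
\begin{proof}
    For the first part, write $\xi_1$ as a sum of terms $vg$ and move
    $g$ into the second argument. Repeat this with the second
    argument, and so on. From the last argument the factor in $H$ can
    be pulled out.

    For the second part, put $v(wh) = (vw)h$ and then $(vg)\eta =
    v(g\eta)$ for $\eta \in W[H]$. The rules $(\xi g)\eta =
    \xi(g\eta)$ and $\xi(\eta h) = (\xi\eta)h$ hold by construction.
    They reduce the remaining rule $(g\xi)\eta = g(\xi\eta)$ to $\xi =
    v$ and $\eta = w$, where
    \[
    (gv)w = (g_\sw{1} \acts v)(g_\sw{2} \acts w)\, g_\sw{3}
    = (g_\sw{1} \acts (vw))\, g_\sw{2} = g(vw).
    \]

    In the third part, $(\xi h)^* = h^*\xi^*$ holds by construction.
    This reduces $(g\xi)^* = \xi^*g^*$ to $\xi = v$, where
    \[
    (gv)^* = g_\sw{2}^* \big(S(g_\sw{1})^* \acts v^*\big)
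    = \big((S(g_\sw{1}) g_\sw{2})^* \acts v^*\big)\, g_\sw{3}^*
    = v^*g^* .
    \]
    Applying this to $\cc{V}$ gives $(vg)^{**} = (g^*v^*)^* = vg$.
\end{proof}

Let $\cL$ be any $^*$-algebra with a $^*$-action. The lemma provides a
product and an involution on $\cL[H]$. By \eqref{eq:Commute} they are
given by
\begin{equation}
    (a \otimes g)(b \otimes h)
    = a (g_\sw{1} \acts b) \otimes g_\sw{2}h,
    \qquad
    (a \otimes g)^* = (g_\sw{1}^* \acts a^*) \otimes g_\sw{2}^*,
\end{equation}
so $\cL[H]$ is the usual \textdef{crossed product} $\cL \rtimes H$. It
is a $^*$-algebra, since the identities $(\xi\eta)\zeta =
\xi(\eta\zeta)$ and $\xi\eta = (\eta^*\xi^*)^*$ have balanced sides
and hold on $\cL$.

The algebra $\cA \rtimes H$ is idempotent because $a(a'g) = (aa')g$.
To be an object of $\starPic$ it must also be non-degenerate. This is
automatic for unital $\cA$. In general we assume it for the crossed
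products of $\cA$, $\cB$ and $\cC$, as is done in
\cite[Sect.~6.3]{jw}.

\subsection{Crossed products of equivalence bimodules}

Let $\cE$ be an $H$-covariant equivalence bimodule. By
Lemma~\ref{lemma:Linking} we have the $^*$-algebra
\begin{equation}
    \cL(\cE) \rtimes H =
    \begin{pmatrix}
        \cB \rtimes H & \cE[H] \\ \cc{\cE}[H] & \cA \rtimes H
    \end{pmatrix},
\end{equation}
whose involution exchanges the off-diagonal corners. Thus $\cE[H]$ is
a $(\cB \rtimes H, \cA \rtimes H)$-bimodule with compatible inner
products
\begin{equation}
    \label{eq:CrossedInner}
    (xg)^*(yh) = g^*(x^*y)h, \qquad (xg)(yh)^* = x(gh^*y^*).
\end{equation}
Expanding with \eqref{eq:Commute} gives the formulas by which these
structures are defined in \cite[Lem.~6.5, Rem.~6.7]{jw}.
\begin{proposition}
    \label{prop:CrossedBimodule}
    The two degeneracy spaces of $\cE[H]$ coincide, and the quotient
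    $\cE \rtimes H$ by this space is an equivalence bimodule. It is
    strong if $\cE$ is strong.
\end{proposition}
\begin{proof}
    The spanning conditions in Definition~\ref{def:Equivalence} pass
    from $\cE$ to $\cE[H]$ because $v(wg) = (vw)g$ for $v, w \in
    \cL(\cE)$. For $\xi, \eta, \zeta, \theta \in \cE[H]$ we have
    \[
    (\zeta\theta^*)(\xi\eta^*) = \zeta(\theta^*\xi)\eta^*,
    \qquad
    (\theta^*\xi)(\eta^*\zeta) = \theta^*(\xi\eta^*)\zeta .
    \]
    The $\zeta\theta^*$ and the $\eta^*\zeta$ span the non-degenerate
    algebras $\cB \rtimes H$ and $\cA \rtimes H$. So $\theta^*\xi = 0$
    for all $\theta$ if and only if $\xi\eta^* = 0$ for all $\eta$. By
    \eqref{eq:Axioms} these $\xi$ form a sub-bimodule, and the
    quotient is an equivalence bimodule.

    Now let $\cE$ be strong and let $\xi_j = \sum_{l=1}^m x_l g_{lj}$
    for $j = 1, \ldots, n$. Consider the linear map
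    \[
    f: M_m(\cA) \longrightarrow M_n(\cA \rtimes H), \qquad
    f(P)_{ij} = \sum\nolimits_{k,l} g_{ki}^* P_{kl}\, g_{lj}.
    \]
    We have $f(Q^*Q) = \sum_r X_r^*X_r$, where $X_r$ has first row
    $(\sum_l Q_{rl}g_{lj})_j$ and zeros elsewhere. Hence $\omega \circ
    f$ is a positive functional whenever $\omega$ is, so $f$ maps
    positive elements to positive elements. By \eqref{eq:CrossedInner}
    it maps $(x_k^*x_l)$ to $(\xi_i^*\xi_j)$, which is therefore
    positive. The same argument for $\cc{\cE}$ and the elements
    $\xi_j^* \in \cc{\cE}[H]$ shows that $(\xi_i\xi_j^*)$ is positive.
\end{proof}

The positivity argument is that of \cite[Lem.~6.6]{jw}. The shortcut
through \eqref{eq:CrossedInner} is noted there for unital algebras;
with the $H$-bimodule structure it needs no units.

\subsection{The crossed product as a groupoid morphism}

We can now prove \cite[Thm.~6.17]{jw}.
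\begin{theorem}
    \label{theorem:Crossed}
    The assignments $\cA \mapsto \cA \rtimes H$ and $[\cE] \mapsto
    [\cE \rtimes H]$ define groupoid morphisms
    \begin{equation}
        \starPicH \longrightarrow \starPic
        \qquad \textrm{and} \qquad
        \StrPicH \longrightarrow \StrPic .
    \end{equation}
\end{theorem}
\begin{proof}
    An $H$-linear isomorphism $T$ induces the isomorphism $T \otimes
    \id$, so both maps are well-defined by
    Proposition~\ref{prop:CrossedBimodule}. For the unit bimodule $\cE
    = \cA$, all operations on $\cE[H]$ are by construction those of
    the algebra $\cA \rtimes H$. Hence units are preserved. It remains
    to treat products, as inverses are then preserved automatically.

    Let $\cG = \cF \tensB \cE$. The product $\cF \times \cE
    \longrightarrow \cG$, $(y,x) \mapsto y \otimes x$, is equivariant.
    So it extends to a balanced product $\cF[H] \times \cE[H]
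    \longrightarrow \cG[H]$, whose values span $\cG[H]$. We claim that
    \begin{gather}
        \label{eq:Bimodule}
        (\gamma\eta)\xi = \gamma(\eta\xi), \qquad
        (\eta\beta)\xi = \eta(\beta\xi), \qquad
        (\eta\xi)\alpha = \eta(\xi\alpha), \\
        \label{eq:Isometry}
        (\eta\xi)^*(\eta'\xi') = \xi^*\big((\eta^*\eta')\xi'\big),
        \qquad
        (\eta\xi)(\eta'\xi')^* = \big(\eta(\xi\xi'^*)\big)\eta'^*
    \end{gather}
    for $\eta, \eta' \in \cF[H]$, $\xi, \xi' \in \cE[H]$ and $\alpha$,
    $\beta$, $\gamma$ in the crossed products of $\cA$, $\cB$, $\cC$.
    Indeed, both sides of each identity are balanced, if in
    \eqref{eq:Isometry} we take $(\xi^*, \eta^*, \eta', \xi')$ and
    $(\eta, \xi, \xi'^*, \eta'^*)$ as the variables. By
    Lemma~\ref{lemma:Balanced} we may thus assume that all variables
    have the form $v \otimes 1$. Then the identities are the
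    definition of $\cF \tensB \cE$.

    By \eqref{eq:Bimodule} we obtain two surjective bimodule maps
    \[
    (\cF \rtimes H) \tensB (\cE \rtimes H)
    \longleftarrow
    \cF[H] \otimes_{\cB \rtimes H} \cE[H]
    \longrightarrow
    \cG \rtimes H,
    \]
    the quotient map and the map induced by $\eta \otimes \xi \mapsto
    \eta\xi$. By \eqref{eq:Tensor} and \eqref{eq:Isometry} they pull
    back the inner products to the same pair of forms. As both targets
    are non-degenerate, both kernels equal the degeneracy space of
    these forms. Therefore $(\cF \rtimes H) \tensB (\cE \rtimes H)
    \cong (\cF \tensB \cE) \rtimes H$ as equivalence bimodules.
\end{proof}
\begin{corollary}
    An $H$-covariant strong (or $^*$-) Morita equivalence between
    $\cA$ and $\cB$ induces a strong (or $^*$-) Morita equivalence
    between $\cA \rtimes H$ and $\cB \rtimes H$.
\end{corollary}

\end{document}
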